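# The exact limit to persistent entanglement in multi-mode plasmonic nanocavities

Claude

*Autonomous unpublished manuscript*

## Abstract

Plasmonic loss leaves two emitters persistently entangled only if every cavity mode couples to them in the same ratio, and the concurrence is then at most $3\sqrt3/8\approx0.65$. We remove both restrictions by controlling the emitters locally, and determine exactly what such control can achieve. For any number of lossy modes, any emitter positions and any coupling strength, the largest concurrence obtainable from one excitation is an explicit function of the emitters' self-energy. No local control exceeds it, and closed-form Raman pulses approach it and store the result. The limit equals one when the subradiance condition holds, and remains positive when modes of opposite parity coexist. We also characterise all storable one-excitation states of many emitters, and bound the effect of pure dephasing. With one further level and a local readout, the same pulses herald an exact Bell state in every cavity that couples the emitters.

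## Introduction

Entanglement between quantum emitters (QEs) is a basic resource for quantum communication, computation and sensing. Plasmonic nanocavities are an attractive place to create it, since they couple strongly to single molecules at room temperature [1]. Their modes decay within femtoseconds, however, so useful entanglement must outlive the plasmons that produce it.

One approach lets the loss remove the bright part of an initial excitation and leave a subradiant entangled state [2–5]. Crookes, Yuen and Demetriadou [6] showed that this generally fails in a nanoparticle-on-mirror (NPoM) cavity, because no state is dark to both even and odd modes. They proposed etching the nanoparticle so that one mode dominates. Continuously pumped schemes [7, 8] also rely on a selected mode, and have an error set by its cooperativity. This leaves open how much entanglement a given multi-mode cavity can deliver.

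Here we answer that question for one initial excitation and arbitrary local control. We prove an upper bound that keeps the full memory of the cavity, and construct pulses that meet it. The price is a long-lived third level in each QE or, alternatively, an adjustable transition dipole. No reshaping of the cavity is needed.

## Results and discussion

We consider $M$ QEs and $N$ modes, with $\hbar=1$ and $\sigma_j=|g\rangle\langle e|_j$:

$$
\dot\rho=-i[\mathcal H,\rho]+\sum_\xi\kappa_\xi\mathcal D[a_\xi]\rho+\sum_j\gamma_j\mathcal D[\sigma_j]\rho, \tag{1}
$$

$$
\mathcal H=\sum_\xi\omega_\xi a_\xi^\dagger a_\xi+\sum_j\omega_j\sigma_j^\dagger\sigma_j+\sum_{j\ne k}J_{jk}\sigma_j^\dagger\sigma_k+\sum_{\xi,j}\big(g_{\xi j}a_\xi^\dagger\sigma_j+\text{h.c.}\big)+\sum_jh_j(t). \tag{2}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the mode loss rates $\kappa_\xi$ are positive, and the couplings $g_{\xi j}$ are arbitrary complex numbers. The Hermitian matrix $J$ is the direct dipole–dipole interaction, and $\gamma_j\ge0$ is a background decay rate.

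Each QE also has a stable *shelf* level $|s\rangle$ that does not couple to the cavity. A *local control* is any choice of piecewise continuous Hermitian operators $h_j(t)$ on the span of $|e\rangle_j$ and $|s\rangle_j$. This includes Stark shifts and Raman pulses $h_j=\Omega_j(t)|e\rangle\langle s|_j+\text{h.c.}$, with the laser carrier absorbed into $\Omega_j$. Raman control of a single molecule in a plasmonic cavity has recently been proposed [9].

Initially the cavity is empty and QE 1 holds one excitation. Whether it starts in $|e\rangle$ or $|s\rangle$ is immaterial, since a short local pulse exchanges them.

The model of Ref. [6] is the case $M=2$, $\omega_1=\omega_2$ and $h_j=J=\gamma_j=0$. Entanglement then persists only if

$$
g_{\xi1}/g_{\xi2}=\alpha\quad\text{for every coupled mode }\xi. \tag{3}
$$

The final concurrence [10] is $2|\alpha|/(1+|\alpha|^2)^2$. This is $1/2$ for equal couplings and never exceeds $3\sqrt3/8$ [3].

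To replace Eq. (3) by a quantitative law, let $\tilde\omega_\xi=\omega_\xi-i\kappa_\xi/2$. At a complex frequency $z=\omega+i\varepsilon$ with $\varepsilon\ge0$, define the self-energy and loss matrices

$$
\Sigma_{jk}(z)=J_{jk}-\frac{i\gamma_j}{2}\delta_{jk}+\sum_\xi\frac{g_{\xi j}^*g_{\xi k}}{z-\tilde\omega_\xi},\qquad
\Gamma(z)=2\varepsilon+i\big[\Sigma(z)-\Sigma(z)^\dagger\big]. \tag{4}
$$

For two QEs, put

$$
\mathcal C(z)=\frac{2|\Sigma_{21}|}{\sqrt{\det\Gamma+(|\Sigma_{21}|+|\Sigma_{12}|)^2}+\sqrt{\det\Gamma+(|\Sigma_{21}|-|\Sigma_{12}|)^2}}, \tag{5}
$$

with $\mathcal C=0$ where $\Sigma_{21}=0$. All results below are proved in Methods.

**Result 1 (exact limit).** *Under every local control, the concurrence of two QEs satisfies*

$$
C(t)\le C_\star:=\sup_{\omega\in\mathbb R}\mathcal C(\omega)\quad\text{at all times.} \tag{6}
$$

*Conversely, for every real $\omega$ and all $\varepsilon,\tau>0$, there are Raman pulses of duration $\tau$ that take $|s,g\rangle$ to a state with*

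$$
C(t)\ge\mathcal C(\omega+i\varepsilon)-2e^{-\varepsilon\tau}\quad\text{at all later times.} \tag{7}
$$

*Hence $C_\star$ is the supremum of both the transient and the persistent concurrence.*

The pulses, given in Eq. (16), are simple. QE 2 sees a laser of constant amplitude and frequency, while QE 1 sees a rising chirped pulse. By Eq. (4), working at a finite rate $\varepsilon$ has exactly the effect of adding $2\varepsilon$ to every $\kappa_\xi$ and $\gamma_j$. The transition frequencies $\omega_j$ do not appear in Eq. (5), so spectral mismatch between the QEs does not lower the limit.

Several ingredients have precedents.

- At a fixed real frequency, $\mathcal C^2$ is the maximum available gain of an electrical two-port [11, 12]. Cortes and Jacob used related circuit ideas for steady-state quantum energy transfer [13].
- For memoryless relaxation of nuclear spins, Khaneja, Luy and Glaser [14] found an optimal transfer amplitude of the form of Eq. (8) below. Stefanatos and Khaneja [15] obtained reachable sets of memoryless systems by semidefinite programming.
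- Our upper bound is a dissipativity argument in the sense of Willems [16].
- Reconstructing pulses from prescribed amplitudes is an established method [17, 18], recently developed for state transfer through multimode channels [19].

Our contribution is the matching pair of bounds (6) and (7) for an arbitrary lossy cavity with memory, together with the extensions that follow.

### Cavities with modes of both parities

Equation (5) gives $C_\star>0$ unless the rational function $\Sigma_{21}$ vanishes identically. A single non-degenerate mode coupled to both QEs supplies a pole of $\Sigma_{21}$ and therefore suffices. The fundamental mode of an unmodified NPoM is such a mode, whatever the parities of the others.

For reciprocal coupling, $\Sigma_{12}=\Sigma_{21}$, Eq. (5) becomes

$$
\mathcal C=\sqrt{1+\zeta^2}-\zeta,\qquad \zeta=\frac{\sqrt{\det\Gamma}}{2|\Sigma_{21}|}. \tag{8}
$$

For identical QEs placed symmetrically, even modes contribute only to $\Sigma_+=\Sigma_{11}+\Sigma_{12}$ and odd modes only to $\Sigma_-=\Sigma_{11}-\Sigma_{12}$. With $\Gamma_\pm=\Gamma_{11}\pm\Gamma_{12}$ we have $|\Sigma_+-\Sigma_-|\ge|\Gamma_+-\Gamma_-|/2$, and so

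$$
\zeta=\frac{\sqrt{\Gamma_+\Gamma_-}}{|\Sigma_+-\Sigma_-|},\qquad
\mathcal C\ge\frac{\big|\sqrt{\Gamma_+}-\sqrt{\Gamma_-}\big|}{\sqrt{\Gamma_+}+\sqrt{\Gamma_-}}. \tag{9}
$$

Subradiant trapping needs one of $\Gamma_\pm$ to vanish, and then gives $1/2$. With control, a ratio of 9 between them at a single frequency gives at least $1/2$. A ratio of 23 exceeds $3\sqrt3/8$.

Three cases with $J=\gamma_j=0$ can be evaluated exactly. In the last two, all modes have equal coupling magnitudes and width $\kappa$.

| Cavity | Persistent concurrence without control | $\mathcal C(\omega)$, at every real $\omega$ |
|---|---|---|
| Eq. (3) holds, both QEs coupled | at most $3\sqrt3/8$ | $1$ |
| One even and one odd mode, split by $\Delta$ | $0$ | $\sqrt{1+\kappa^2/\Delta^2}-\kappa/\Delta$ |
| Ladder of alternating parity, spacing $\Delta$, $N\to\infty$ | $0$ | $e^{-\pi\kappa/2\Delta}$ |

The first row includes the single-mode description of the etched cavity in Ref. [6]. The other two show that odd modes as strong as the even ones do little harm if they are spectrally resolved. The square of the last entry is the transmission limit that Vogell *et al.* found for two particular protocols in a multimode fibre [20].

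As an illustration, take the second row with $|g|=\kappa=50$ meV and $\Delta=250$ meV. Tune $\omega$ to the even mode and choose $\varepsilon=1$ meV. Then $\Gamma_+\approx387$ meV, $\Gamma_-\approx6.1$ meV and $|\Sigma_+-\Sigma_-|\approx191$ meV, so $\mathcal C\approx0.778$. Pulses of duration $\tau=6/\varepsilon\approx4$ ps store $C>0.77$.

If all $\gamma_j$ vanish, $\mathcal C$ generically tends to one at large detuning. This is the familiar dispersive regime [21], where a truncated mode expansion eventually fails. Equation (7) holds at each frequency separately, so $\omega$ can always be chosen within the band where the model is reliable.

### Many emitters

For a real vector $w$, let $W=\operatorname{diag}(w_1,\dots,w_M)$ and define

$$
\Lambda_w(z)=2\varepsilon W+i\big[W\Sigma(z)-\Sigma(z)^\dagger W\big],\qquad
\mathcal W=\{w:\Lambda_w(\omega)\succeq0\ \text{for all real }\omega\}. \tag{10}
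$$

Let $n_j$ be the total population of $|e\rangle_j$ and $|s\rangle_j$.

**Result 2 (all storable states).** *Every local control obeys*

$$
\sum_jw_jn_j\le w_1\quad\text{for all }w\in\mathcal W. \tag{11}
$$

*Conversely, if numbers $n_j\ge0$ satisfy Eq. (11), then shelf amplitudes $\sqrt{n_j}\,e^{i\varphi_j}$ with any phases can be stored to arbitrary accuracy.*

Thus a normalised one-excitation state with populations $q_j$, such as a W state, can be stored in a mixture with the ground state. The supremum of its weight is exactly the infimum of $w_1/(w\cdot q)$ over $w\in\mathcal W$ with $w\cdot q>0$.

Result 2 also generalises Eq. (3). Suppose that $J=\gamma_j=0$, and that the kernel of the matrix $(g_{\xi j})$ is spanned by one vector with no zero entry. This is the generic situation for $M=N+1$. Then $\mathcal W$ contains only constant vectors, and every one-excitation state can be stored with weight arbitrarily close to one, regardless of parity.

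### Dephasing and heralded Bell states

At room temperature, pure dephasing adds $\gamma_\phi\sum_j\mathcal D[\sigma_j^\dagger\sigma_j]\rho$ to Eq. (1). Let $C_\star^\phi$ denote $C_\star$ evaluated with $\gamma_j+\gamma_\phi$ in place of $\gamma_j$.

**Result 3 (dephasing).** *For two QEs with $\gamma_j>0$, the supremum of the persistent concurrence lies between $C_\star^\phi$ and $C_\star$.*

No finite dephasing rate therefore reduces the limit to zero. In the illustration above, $\gamma_\phi=10$ meV still allows $C\approx0.69$ with slow pulses and small $\gamma_j$.

The bound (6) concerns one excitation and no measurement. Repumped schemes lie outside it and can exceed it in a good single-mode cavity, although their error stays finite at finite cooperativity [7]. Using our pulses twice, following the error-detection idea of van Enk, Cirac and Zoller [22], removes the error due to loss altogether.

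**Result 4 (exact Bell states).** *Suppose that $\gamma_j>0$, $\gamma_\phi=0$ and $\Sigma_{21}\not\equiv0$. Give each QE a second shelf $|s'\rangle$, allow local permutations of $g,s,s'$, and allow a measurement of whether QE 2 is in $|g\rangle$. Then two applications of the pulses herald an exact Bell state with probability arbitrarily close to $C_\star^2$.*

Repeating until success gives unit concurrence after about $C_\star^{-2}$ attempts on average. The exchanged plasmon never has to be detected.

## Conclusions

The entanglement that one excitation can leave in a multi-mode nanocavity is fixed by Eq. (5). The subradiance condition is a case in which this limit equals one. Away from it, modes of opposite parity reduce the limit continuously instead of destroying the entanglement. The formula uses the frequencies, widths and couplings that a quasinormal-mode calculation already provides, so it can serve directly as a design objective.

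These statements are exact within the rotating-wave model (1)–(2). Attaining the limit requires individually addressed QEs and a shelf that neither decays nor is fed by spontaneous emission from $|e\rangle$. In practice, the coherence of the shelf sets the storage time. The numbers above come from closed formulas with illustrative parameters, and we have not evaluated $\mathcal C$ for the particular geometries of Ref. [6].

## Methods

### Amplitude equations

Every jump in Eq. (1) takes the one-excitation sector to the ground state. The density operator is therefore a mixture of the ground state and an unnormalised vector $\psi$, with amplitudes $s_j$, $c_j$ and $b_\xi$ on the shelves, excited levels and modes. For Raman pulses,

$$
i\dot b_\xi=\tilde\omega_\xi b_\xi+\sum_jg_{\xi j}c_j,\qquad
i\dot c_j=\omega_jc_j+y_j+\Omega_js_j,\qquad
i\dot s_j=\Omega_j^*c_j, \tag{12}
$$

where

$$
y_j=\sum_kJ_{jk}c_k-\frac{i\gamma_j}{2}c_j+\sum_\xi g_{\xi j}^*b_\xi .
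$$

A general local control adds real frequency shifts to the last two equations in (12). The evolution is linear and never increases $\|\psi\|$.

For two QEs, tracing out the modes gives

$$
|\phi\rangle\langle\phi|+(1-n_1-n_2)|g,g\rangle\langle g,g|,\qquad |\phi\rangle=|\phi_1,g\rangle+|g,\phi_2\rangle,
$$

where $|\phi_j\rangle=s_j|s\rangle+c_j|e\rangle$ and $n_j=|s_j|^2+|c_j|^2$. This is a two-qubit state with concurrence $C=2\sqrt{n_1n_2}$.

Written out, the loss matrix is

$$
\Gamma_{jk}(z)=(\gamma_j+2\varepsilon)\delta_{jk}+\sum_\xi\frac{(\kappa_\xi+2\varepsilon)\,g_{\xi j}^*g_{\xi k}}{|z-\tilde\omega_\xi|^2},
$$

so $\Gamma(z)\succeq2\varepsilon$.

### Weighted excitation balance

Since $h_j$ is Hermitian and local, it drops out of $\dot n_j=2\operatorname{Im}(c_j^*y_j)$.

Let the evolution start at $t_0$ and fix $t>t_0$. Replace $c$ by zero outside $[t_0,t]$, and let $b$ and $y$ be the causal responses to this truncated signal. The cavity starts empty, so they agree with the true $b$ and $y$ on $[t_0,t]$. They are square integrable because $\kappa_\xi>0$.

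With $\hat c(\omega)=\int c(t')e^{i\omega t'}dt'$, Eq. (12) gives $\hat y=\Sigma(\omega)\hat c$. Parseval's identity then yields

$$
\sum_jw_j\big[n_j(t_0)-n_j(t)\big]=-2\operatorname{Im}\int c^\dagger Wy\,dt'
=\int\frac{d\omega}{2\pi}\,\hat c^\dagger\Lambda_w(\omega)\hat c. \tag{13}
$$

The right side is non-negative for $w\in\mathcal W$. This proves Eq. (11).

### Upper bound for two emitters

Take $w=(\eta,1)$ with $0\le\eta\le1$. The diagonal entries of $\Lambda_w(z)$ are $\eta\Gamma_{11}\ge0$ and $\Gamma_{22}\ge0$. Its upper off-diagonal entry is $i(\eta\Sigma_{12}-\Sigma_{21}^*)$. Using $\Lambda_{(1,1)}=\Gamma$ to fix the linear coefficient, we find

$$
\det\Lambda_w=-|\Sigma_{12}|^2\eta^2+B\eta-|\Sigma_{21}|^2,\qquad B=\det\Gamma+|\Sigma_{12}|^2+|\Sigma_{21}|^2. \tag{14}
$$

This polynomial is concave, non-positive at $\eta=0$ and non-negative at $\eta=1$. For $\Sigma_{21}\neq0$ its smallest root is

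$$
\frac{2|\Sigma_{21}|^2}{B+\sqrt{B^2-4|\Sigma_{12}\Sigma_{21}|^2}}=\mathcal C(z)^2 .
$$

For $\Sigma_{21}=0$ it is non-negative throughout $[0,1]$. In both cases $\mathcal C\le1$, and $\Lambda_{(\eta,1)}(z)\succeq0$ if and only if $\eta\ge\mathcal C(z)^2$.

It follows that $(C_\star^2,1)\in\mathcal W$, so Eq. (11) gives $n_2\le C_\star^2(1-n_1)$. Therefore

$$
C\le2C_\star\sqrt{n_1(1-n_1)}\le C_\star,
$$

which is Eq. (6).

### Exact pulses

Let $T(z)=z-\operatorname{diag}(\omega_j)-\Sigma(z)$. For any vector $x$, the amplitudes

$$
c=xe^{-izt},\qquad b_\xi=\frac{\sum_jg_{\xi j}x_j}{z-\tilde\omega_\xi}\,e^{-izt}
$$

solve the first two equations in (12), provided that $\Omega_js_j=u_j$ with $u=T(z)xe^{-izt}$. Wherever $s_j\ne0$ we can set $\Omega_j=u_j/s_j$. The remaining equation becomes

$$
s_j^*\dot s_j=-iu_j^*c_j. \tag{15}
$$

Define real numbers $R_j$ and $P_j=P_j(z,x)$ by $x_j^*(Tx)_j=R_j+iP_j/2$. Then $\sum_jw_jP_j=x^\dagger\Lambda_w(z)x$.

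Now take $M=2$, $\varepsilon>0$ and $\eta=\mathcal C(z)^2$. We may assume $\eta>0$, since otherwise Eq. (7) is trivial. Choose

$$
x\propto\big(\Gamma_{22},\ i(\eta\Sigma_{12}^*-\Sigma_{21})\big),
$$

which is a null vector of $\Lambda_{(\eta,1)}(z)$. Then $P_2=-\eta P_1$. Also $(1-\eta)P_1=x^\dagger\Gamma x>0$, so $P_1>0$.

For $0<p<1$, scale $x$ so that $P_1=2\varepsilon p$. For $t\le0$ set

$$
m_1=1-pe^{2\varepsilon t},\quad m_2=\eta pe^{2\varepsilon t},\quad
s_j=m_j^{\frac12+iR_j/P_j},\quad
\Omega_j(t)=\frac{(Tx)_j\,e^{-izt}}{s_j(t)}. \tag{16}
$$

Since $\dot m_j=-P_je^{2\varepsilon t}$, both sides of Eq. (15) equal $-(P_j/2+iR_j)e^{2\varepsilon t}$. We thus have an exact solution. Its norm tends to one as $t\to-\infty$, and so never exceeds one. For $p=1/2$ it has $2|s_1s_2|=\mathcal C(z)$ at $t=0$.

Apply these pulses only on $[-\tau,0]$, starting from $|s,g\rangle$. Up to a global phase, the squared initial distance from the exact solution is at most

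$$
2-2\sqrt{m_1(-\tau)}\le2pe^{-2\varepsilon\tau}.
$$

This distance cannot grow. For vectors of norm at most one, $2|s_1s_2|$ changes by at most twice the distance. After $t=0$ the $s_j$ are constant and $C\ge2|s_1s_2|$. Taking $p=1/2$ proves Eq. (7).

Finally, $\mathcal C$ is continuous wherever $\Sigma_{21}\ne0$. Letting $\varepsilon\to0$ and $\varepsilon\tau\to\infty$ completes the proof of Result 1.

### Two-level emitters with adjustable dipoles

The shelf is unnecessary if each QE has an adjustable frequency shift $\delta_j(t)$ and dipole factor $f_j(t)\in[0,1]$. By this we mean that $\sigma_j$ is replaced by $f_j\sigma_j$ in all coupling and decay terms. Equation (13) then holds with $f_jc_j$ in place of $c_j$ in the integrals, so Eq. (6) is unchanged.

For the converse, fix $\omega$ and $0<\eta<\mathcal C(\omega)^2$. Since $\Lambda_{(\eta,1)}(\omega)$ is not positive semidefinite, some $x$ has $\eta P_1+P_2<0\le P_1+P_2$. Hence $-P_2>\eta P_1>0$.

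For small $\varepsilon$, the same strict inequalities hold for $\tilde P_j=-2\operatorname{Im}[x_j^*(\Sigma(z)x)_j]$. Scale $x$ so that $\tilde P_1=\varepsilon$, and set

$$
m_1=1-\tfrac12e^{2\varepsilon t},\qquad m_2=-\frac{\tilde P_2}{2\varepsilon}e^{2\varepsilon t},
$$

$$
f_j=\frac{|x_j|e^{\varepsilon t}}{\sqrt{m_j}},\qquad
\delta_j=\omega-\omega_j-\frac{\operatorname{Re}[x_j^*(\Sigma(z)x)_j]\,e^{2\varepsilon t}}{m_j}.
$$

Substitution shows that $c_j=x_je^{-izt}/f_j$ is an exact solution with $|c_j|^2=m_j$. Here $f_j=O(\sqrt\varepsilon)$, so $f_j\le1$ for small $\varepsilon$. Setting $f_j=0$ at $t=0$ stores $C>\sqrt\eta$, up to the same truncation error as before. The supremum is again $C_\star$.

### The three solvable cavities

Under Eq. (3) with $J=\gamma_j=0$, we have $\Sigma_{jk}=v_j^*v_kF(\omega)$ for a fixed vector $v$, with $\operatorname{Im}F<0$. Thus $\det\Gamma=0$ and $|\Sigma_{12}|=|\Sigma_{21}|\ne0$, which gives $\mathcal C=1$.

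For two modes at frequencies $\omega_\pm$, let $d_\pm=\omega-\omega_\pm+i\kappa/2$. Then $\Sigma_\pm=2|g|^2/d_\pm$ and $\Gamma_\pm=2|g|^2\kappa/|d_\pm|^2$. Equation (9) gives $\zeta=\kappa/\Delta$.

For the ladder, measure $\omega$ from an even mode and put $\theta=\pi(\omega+i\kappa/2)/(2\Delta)$ and $A=\pi|g|^2/\Delta$. Symmetric summation gives $\Sigma_+=A\cot\theta$ and $\Sigma_-=-A\tan\theta$. With $\nu=\pi\kappa/(2\Delta)$,

$$
\Gamma_+=\frac{A\sinh\nu}{|\sin\theta|^2},\qquad
\Gamma_-=\frac{A\sinh\nu}{|\cos\theta|^2},\qquad
|\Sigma_+-\Sigma_-|=\frac{A}{|\sin\theta\cos\theta|}.
$$

Hence $\zeta=\sinh\nu$ and $\mathcal C=e^{-\nu}$.

### Storable states of many emitters

Let $n^0=(1,0,\dots,0)$ and let $n$ satisfy Eq. (11). The set $\mathcal W$ is the dual of the convex cone generated by the vectors $P(\omega,x)$ with real $\omega$. By the separating hyperplane theorem, $n^0-n$ lies in the closure of that cone.

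Given $\delta>0$, there are therefore finitely many pairs $(\omega^{(k)},x^{(k)})$ with

$$
\Big|n_j^0-n_j-\sum_kP_j\big(\omega^{(k)},x^{(k)}\big)\Big|<\delta\quad\text{for all }j.
$$

By continuity, the frequencies can be taken distinct. With $z_k=\omega^{(k)}+i\varepsilon$, superpose the exponential solutions:

$$
c=\sqrt{2\varepsilon}\sum_kx^{(k)}e^{-iz_kt},\qquad u=\sqrt{2\varepsilon}\sum_kT(z_k)x^{(k)}e^{-iz_kt},
$$

and likewise for $b$. For $t\le0$ define

$$
m_j(t)=n_j^0+3\delta-\int_{-\infty}^t2\operatorname{Im}(c_j^*u_j)\,dt'.
$$

The equal-frequency terms integrate to $e^{2\varepsilon t}\sum_kP_j(z_k,x^{(k)})$. Each cross term carries a factor $2\varepsilon/[2\varepsilon+i(\omega^{(k)}-\omega^{(l)})]$ and is uniformly $O(\varepsilon)$. For small $\varepsilon$, therefore,

$$
\delta\le m_j(t)-\big[(1-e^{2\varepsilon t})n_j^0+e^{2\varepsilon t}n_j\big]\le5\delta .
$$

In particular, $m_j>0$. Equation (15) is solved by $s_j=\sqrt{m_j}\,e^{i\vartheta_j}$ with $\dot\vartheta_j=-\operatorname{Re}(c_j^*u_j)/m_j$, and we take $\Omega_j=u_j/s_j$.

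At a sufficiently early time, this exact solution is within $O(\sqrt\delta)$ of the true initial state, up to a global phase. The same pulses therefore give final amplitudes $|s_j|=\sqrt{n_j}+O(\sqrt\delta)$. The remaining amplitudes $c$ and $b$ are $O(\sqrt\delta+\sqrt\varepsilon)$. Local shifts of the shelves then set the phases. This proves Result 2.

For the statement about kernels, let $J=\gamma_j=0$ and let $d$ span the kernel of $(g_{\xi j})$. Then $\Sigma d=0$ at any fixed real $\omega$. For $w\in\mathcal W$ this gives $d^\dagger\Lambda_wd=0$, so positivity forces $\Lambda_wd=0$, that is, $\Sigma^\dagger Wd=0$. Hence $(Wd)^\dagger\Gamma(Wd)=0$, and $Wd$ lies in the kernel too. As $d$ has no zero entry, $w$ is constant.

### Dephasing

Pure dephasing is the average over white-noise shifts of the excited levels. It is a limit of averages over piecewise constant shifts, each of which is a local control. Equation (11) is linear in $\rho$ and survives the averaging. The stored state has concurrence $2|\langle s,g|\rho|g,s\rangle|\le2\sqrt{n_1n_2}\le C_\star$.

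For the lower bound, fix $\omega$ with $\Sigma_{21}(\omega)\neq0$ and design the pulses (16) for the rates $\gamma_j+\gamma_\phi$. Let $\lambda>0$ be the smallest of the $\gamma_j$ and $\kappa_\xi$. Since $\lambda\|x\|^2\le x^\dagger\Gamma x\le P_1$, the largest Rabi frequency is $\bar\Omega=O(\sqrt\varepsilon)$.

The one-excitation block of the density operator is $\psi\psi^\dagger+\rho'$. Here $\psi$ solves Eq. (12) with the increased rates, and so obeys the estimate behind Eq. (7). The operator $\rho'\succeq0$ collects the trajectories with at least one dephasing jump. It remains to show that these barely populate the shelves.

Split the sector into the shelves $S$ and the remaining states $F$. Write $q_S=\operatorname{tr}\rho'_{SS}$ and $q_F=\operatorname{tr}\rho'_{FF}$. Population in $F$ is lost at a rate of at least $\lambda$, so $\int q_F\,dt\le1/\lambda$. The off-diagonal block obeys

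$$
\dot\rho'_{FS}=-iH_F\rho'_{FS}-iV\rho'_{SS}+i\rho'_{FF}V.
$$

Here $V$ is the Raman coupling, with $\|V\|\le\bar\Omega$, and $H_F$ is the damped Hamiltonian on $F$, with $\|e^{-iH_Ft}\|\le e^{-\lambda t/2}$. In trace norm,

$$
\dot q_S\le2\bar\Omega\|\rho'_{FS}\|_1\le2\bar\Omega^2\int_{-\tau}^te^{-\lambda(t-t')/2}(q_S+q_F)\,dt'.
$$

Integration gives

$$
q_S(t)\le\frac{4\bar\Omega^2}{\lambda}\Big(\frac1\lambda+\int_{-\tau}^tq_S\,dt'\Big).
$$

By Grönwall's inequality,

$$
q_S(0)\le\frac{4\bar\Omega^2}{\lambda^2}\,e^{4\bar\Omega^2\tau/\lambda}.
$$

At fixed $\varepsilon\tau$ this is $O(\varepsilon)$. Once the pulses end, $F$ empties, and $\rho'$ changes the stored concurrence by at most $q_S(0)$. Letting first $\varepsilon\to0$ and then $\varepsilon\tau\to\infty$ proves Result 3.

### Heralding

Apply the pulses (16) and let the excited levels and modes empty. The no-jump evolution sends $|s,g\rangle$ to $\beta|g,s\rangle+r|s,g\rangle$, and any jump leaves $|g,g\rangle$. Taking $p\to1$, $\varepsilon\to0$ and $\varepsilon\tau\to\infty$, with a suitable $\omega$, brings $|\beta|$ arbitrarily close to $C_\star$. States with neither QE in $|s\rangle$ or $|e\rangle$ are unaffected.

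Start from $(|s,g\rangle+|s',g\rangle)/\sqrt2$ and apply this operation. Next permute $g\to s'\to s\to g$ on QE 1 and exchange $s\leftrightarrow s'$ on QE 2. The no-jump state becomes

$$
\tfrac1{\sqrt2}\big(\beta|s',s'\rangle+r|g,g\rangle+|s,g\rangle\big).
$$

A second, identical application gives

$$
\tfrac{\beta}{\sqrt2}\big(|s',s'\rangle+|g,s\rangle\big)+\tfrac r{\sqrt2}\big(|g,g\rangle+|s,g\rangle\big).
$$

Every trajectory containing a jump ends with QE 2 in $|g\rangle$. Finding QE 2 outside $|g\rangle$ therefore has probability $|\beta|^2$ and leaves the Bell state $(|s',s'\rangle+|g,s\rangle)/\sqrt2$. This proves Result 4.
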